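\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gr}{\mathrm{G}}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\fr}{\mathrm{f}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}
\title{The Limiting Spectrum of the Grassmannian Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $n$ independent subspaces of $\R^m$ or $\C^m$, each spanned by $r$ centred normal vectors with a common covariance matrix. Auderset, Mazza and Ruh proved that the maximum likelihood estimate of this matrix, up to scale, is almost surely well defined if $\gamma=m^2/(nr(m-r))<1$. We determine its relative error exactly in high dimension, for every limit of $\gamma$ below $1$. If $n$ is fixed, the eigenvalues follow an explicit infinite free product of Marchenko--Pastur laws and their inverses, and the extreme eigenvalues converge to its edges. If $n\to\infty$, a single factor remains.

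The two regimes differ near the threshold. The limiting condition number has order $(1-\gamma)^{-2}$ when $n\to\infty$, but order $(1-\gamma)^{-1}\log^2(1-\gamma)$ when $n$ is fixed.
\end{abstract}
\maketitle

\section{Introduction}
In signal processing and in dimension reduction, an observation is often a linear subspace with no preferred basis. A natural model for such data is the span of $r$ independent centred normal vectors in dimension $m$ \cite{chikuse}. One then wishes to recover their covariance matrix, up to a factor, from $n$ observed subspaces. Put
\[
\gamma=\frac{m^2}{nr(m-r)}.
\]
Auderset, Mazza and Ruh \cite{amr} proved that almost every sample has a unique maximum likelihood estimate when $\gamma<1$. They call it the Grassmannian estimate (GE). Their theorem does not say how far the GE is from the true parameter. Ciobotaru and Mazza \cite{cm} proved consistency and asymptotic normality for fixed $m$ and $r$.

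In high dimension, the best understood case is $r=1$, where the GE is Tyler's estimator \cite{tyler}. Zhang, Cheng and Singer \cite{zcs} showed that it is close to a sample covariance matrix, so that its eigenvalues follow the Marchenko--Pastur law. Franks and Moitra \cite{fm} bounded its error in operator norm, and Lau and Ramachandran \cite{lr} removed the logarithmic factors from that bound. Bounds of the same kind are known for the related matrix and tensor normal models \cite{forw,hc}. All these bounds contain unspecified constants, and require a sample size of at least a large multiple of the existence threshold.

When $r$ is proportional to $m$, as few as five subspaces can satisfy $\gamma<1$. No averaging over the sample takes place, and the GE is the solution of a nonlinear equation in a few large noncommuting matrices. We know of no earlier limit law in this regime.

We show that the problem can nevertheless be solved exactly, for all $\gamma<1$ and over both fields. We find the limiting distribution of the eigenvalues of the GE relative to the true parameter, and the limits of the largest and the smallest one. The proof approximates the GE by the solutions of explicit least squares problems. In high dimension, each of them differs from the preceding one by a Wishart or inverse Wishart factor. Sequences along which $\gamma\to1$ as $m$ grows are not treated.

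Section 2 recalls the model. Section 3 states the main results, Theorems \ref{main} and \ref{many}, and gives examples. Section 4 shows that an approximate solution of the likelihood equation is close to the GE. Section 5 constructs the least squares approximations, and Section 6 finds their distribution. The proofs are completed in Section 7.

\section{The Grassmannian statistical model}
\subsection{Grassmannian distributions}
Let $\F=\R$ or $\C$, let $\beta=\dim_\R\F$, and let $\Gr(m,r)$ be the set of $r$-dimensional subspaces of $\F^m$, where $0<r<m$. We write $Q_U$ for the orthogonal projector onto $U$ and $\|\cdot\|$ for the operator norm. For a positive definite $\Sigma$, let $\G_\Sigma$ be the law of the span of $r$ independent centred normal vectors of covariance $\Sigma$. If the columns of $O$ are an orthonormal basis of $U$, then by \cite[Section 2]{amr}
\begin{equation}\label{density}
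\frac{d\G_\Sigma}{d\G_I}(U)=(\det\Sigma)^{-\beta r/2}\det(O^*\Sigma^{-1}O)^{-\beta m/2}.
\end{equation}

\subsection{Grassmannian estimates}
Let $U_a$ be the range of an $m\times r$ matrix $X_a$ of rank $r$, for $a=1,\dots,n$, and put $d=nr/m$. By \cite[Section 4]{amr}, the GEs of this sample are, up to scale, the solutions of
\begin{equation}\label{like}
T(\Sigma)=\Sigma,\qquad\text{where}\quad
T(\Sigma)=\frac1d\sum_{a=1}^nX_a(X_a^*\Sigma^{-1}X_a)^{-1}X_a^*.
\end{equation}
If $\Sigma=gg^*$ and $P_a$ is the orthogonal projector onto $g^{-1}U_a$, then $T(\Sigma)=d^{-1}g(\sum P_a)g^*$. So \eqref{like} says that $\sum P_a=dI$. For $\gamma<1$, almost every sample has a solution $\hS$, unique up to scale \cite[Section 5]{amr}. The GE of $U_1^\perp,\dots,U_n^\perp$ is then $\hS^{-1}$.

For an i.i.d.\ sample from $\G_\Sigma$, define the \emph{relative estimate} $R$ as the multiple of $\Sigma^{-1/2}\hS\Sigma^{-1/2}$ with trace $m$. By equivariance its law does not depend on $\Sigma$. In the proofs we therefore take the entries of the $X_a$ to be independent centred normal variables of variance $1/m$.

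For positive invertible operators, let $\kappa(A)=\|A\|\,\|A^{-1}\|$, and let
\[
h(A,B)=\log\kappa(A^{-1/2}BA^{-1/2})
\]
be Hilbert's projective distance. It is unchanged if an argument is rescaled or if both are inverted. The map $T$ is monotone and homogeneous, so it does not increase $h$. If $A$ and $B$ have the same trace, then $e^{-h}A\le B\le e^hA$.

\section{The limiting spectrum of the Grassmannian estimate}
Let $0<\alpha<1$ and $n\alpha(1-\alpha)>1$, which forces $n\ge5$. Define
\begin{equation}\label{rec}
d_0=1,\qquad d_1=n\alpha,\qquad d_{t+1}=(n-2)d_t-d_{t-1}+2-n(1-\alpha),
\end{equation}
and define $d_t'$ in the same way with $1-\alpha$ in place of $\alpha$. Let $q>1$ be given by $q+q^{-1}=n-2$. We shall see that both sequences increase and grow like $q^t$. Put
\begin{equation}\label{Phi}
\Phi_\alpha(z)=(1+z)\prod_{t\ge1}\frac{1+z/d_t}{1-z/(d_t'-1)},
\qquad
\Lambda(\alpha)=\min_{0<z<d_1'-1}\frac{\Phi_\alpha(z)}z.
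\end{equation}

\begin{theorem}\label{main}
Fix $n$. Let $m\to\infty$ and $r/m\to\alpha$, where $\gamma=1/(n\alpha(1-\alpha))<1$. In the real and in the complex case, the following limits hold in probability.
\begin{enumerate}
\item The empirical distribution of the eigenvalues of $R$ converges weakly to the compactly supported law $\mu_{n,\alpha}$ with moments
\[
\int x^k\,d\mu_{n,\alpha}(x)=\frac1k\,[z^{k-1}]\,\Phi_\alpha(z)^k\qquad(k\ge1).
\]
\item The extreme eigenvalues and the trace of the inverse satisfy
\[
\lambda_{\max}(R)\to\Lambda(\alpha),\qquad
\lambda_{\min}(R)\to\frac{1-\gamma}{\Lambda(1-\alpha)},\qquad
\frac1m\tr R^{-1}\to\frac1{1-\gamma}.
\]
\end{enumerate}
\end{theorem}

Here $[z^{k-1}]$ denotes a Taylor coefficient. Let $\pi_c$ be the Marchenko--Pastur law with ratio $c<1$ and mean $1$, which has support $[(1-\sqrt c)^2,(1+\sqrt c)^2]$. Let $\check\pi_c$ be its image under $x\mapsto(1-c)/x$, which also has mean $1$. The proof shows that $\mu_{n,\alpha}$ is the limit, as $t\to\infty$, of the free multiplicative convolutions
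\begin{equation}\label{mut}
\mu^{(t)}=\pi_{1/d_1}\boxtimes\check\pi_{1/d_1'}\boxtimes\dots\boxtimes\pi_{1/d_t}\boxtimes\check\pi_{1/d_t'}.
\end{equation}

\begin{corollary}\label{critical}
In Theorem \ref{main}, $\kappa(R)$ converges in probability to $\kappa_{n,\alpha}=\Lambda(\alpha)\Lambda(1-\alpha)/(1-\gamma)$. If $n$ is fixed and $\alpha$ varies so that $\gamma\uparrow1$, then
\[
\kappa_{n,\alpha}\sim\frac{e^2(n-4)}{(\log q)^2}\cdot\frac{\log^2(1-\gamma)}{1-\gamma}.
\]
\end{corollary}

Thus the limiting error is finite throughout the range $n>m^2/r(m-r)$ of \cite{amr}, and blows up at its boundary. When $n$ grows, only one factor of \eqref{mut} survives.

\begin{theorem}\label{many}
Let $m,n\to\infty$ with $r\le m/2$ and $\gamma\to\gamma_0\in[0,1)$. Then $h(\hS,\sum_aX_aX_a^*)\to0$ in probability, where the columns of $X_a$ are the normal vectors spanning $U_a$. Consequently the eigenvalue distribution of $R$ converges in probability to $\pi_{\gamma_0}$, and its extreme eigenvalues converge to $(1\pm\sqrt{\gamma_0})^2$.
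\end{theorem}

For $r>m/2$ one applies Theorem \ref{many} to the orthogonal complements. Up to subsequences, the two theorems therefore cover every sequence of triples $(m,r,n)$ with $m\to\infty$ and $\limsup\gamma<1$. Before proving them, we look at the two extreme cases.

\begin{example}
If $r=1$ and $m/n\to\gamma_0\in(0,1)$, Theorem \ref{many} gives the Marchenko--Pastur law for Tyler's estimator, which is due to \cite{zcs}.
\end{example}

\begin{example}
For five subspaces of half dimension, $\gamma=4/5$ and the numbers $d_t=d_t'$, $t\ge1$, are $5/2,\ 6,\ 15,\ 77/2,\ 100,\dots$. Numerical evaluation of \eqref{Phi} gives about $0.0285$ and $7.02$ for the limits of the extreme eigenvalues. The edges of $\pi_{4/5}$ are about $0.011$ and $3.59$.
\end{example}

In Sections 4 to 6, $\alpha$ stands for $r/m$ itself. We fix $\delta>0$ and assume that
\[
\gamma\le1-\delta,\qquad\alpha\le1-\delta.
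\]
Positive constants $c$ and $C$ depend only on $\delta$, unless stated otherwise.

\section{Approximate solutions of the likelihood equation}
We start with a quantitative form of the dimension count in \cite[Section 5]{amr}. Say that a subspace $W$ is \emph{$\epsilon$-close} to $U$ if $\|(I-Q_U)Q_W\|\le\epsilon$. Let $k_\epsilon(U,V)$ be the largest dimension of a subspace of $V$ that is $\epsilon$-close to $U$.

\begin{proposition}\label{robust}
Let $\eta=\delta^2/8$. There is $\epsilon=\epsilon(\delta)>0$ such that, with probability at least $1-e^{-m}$, every subspace $V$ with $\dim V\le m/2$ satisfies
\[
\sum_ak_\epsilon(U_a,V)\le(1-\eta)\,d\dim V.
\]
\end{proposition}

\begin{proof}
Fix a subspace $W$ of dimension $k$, and take $\Sigma^{-1}=I-(1-\epsilon^2)Q_W$ in \eqref{density}. If $W$ is $\epsilon$-close to $U$, then $\det(O^*\Sigma^{-1}O)\le(2\epsilon^2)^k$. So the density at $U$ is at least $2^{-km}\epsilon^{-\beta k(m-r)}$, and
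\begin{equation}\label{small}
\G_I\{U: W\text{ is $\epsilon$-close to }U\}\le2^{km}\epsilon^{\beta k(m-r)}.
\end{equation}
For the distance $\|Q_V-Q_{V'}\|$, the space $\Gr(m,s)$ has an $\epsilon$-net of at most $(C/\epsilon)^{\beta s(m-s)}$ points \cite{szarek}.

Suppose that $V$ has dimension $s$ and violates the inequality. Put $k_a=k_\epsilon(U_a,V)$ and $k=\sum k_a$. Then $k>(1-\eta)ds$, so $k\ge s/2$ and $k\ge n/(2m)$. Move $V$ to a net point $V_0$, and then use nets in the Grassmannians of $V_0$. This gives net points $W_a\subseteq V_0$ of dimension $k_a$ that are $3\epsilon$-close to $U_a$. By \eqref{small} and independence, for given $s,k_1,\dots,k_n$ this has probability at most $C^{km}\epsilon^{\beta\Delta}$, where
\begin{align*}
\Delta&=\sum_ak_a(m-r-s+k_a)-s(m-s)\ \ge\ k\Bigl(m-r-s+\frac kn\Bigr)-s(m-s)\\
&\ge k\Bigl((1-\alpha)(m-s)\Bigl(1-\frac\gamma{1-\eta}\Bigr)-\eta m\Bigr)\ \ge\ \eta km.
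\end{align*}
We used $k/n\ge(1-\eta)\alpha s$ and $1/d=\gamma(1-\alpha)$. There are $\binom{n+k-1}k\le C^{km}$ lists $(k_a)$ with sum $k$. The total probability is therefore at most $m\sum_{k\ge1}(C\epsilon^\eta)^{km}$, which is below $e^{-m}$ for small $\epsilon$.
\end{proof}

The next statement is analogous to the scaling bound of Kwok, Lau and Ramachandran \cite{klr}, which was applied to Tyler's estimator in \cite{fm}.

\begin{proposition}\label{perturb}
Suppose that the sample has a GE and satisfies the conclusion of Proposition \ref{robust}. Let $\kappa(\Sigma)\le K$ and $\varepsilon=h(\Sigma,T(\Sigma))$. There are $c$ and $C$, depending on $\delta$ and $K$, such that $\varepsilon\log m\le c$ implies $h(\Sigma,\hS)\le C\varepsilon\log m$.
\end{proposition}

\begin{proof}
Write $\Sigma=gg^*$ and $\hS=ge^Yg^*$, where $Y$ is diagonal with entries $y_1\ge\dots\ge y_m$. Let $P_a(t)$ be the projector onto $e^{-tY/2}g^{-1}U_a$, and put $w_{jk}(t)=\sum_a|P_a(t)_{jk}|^2$. Let $\zeta=\eta/6$ and $t_0=\min\{1,\zeta/(y_1-y_m)\}$. We may assume $\varepsilon\le\zeta$.

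For $0\le t\le t_0$, the matrix $ge^{tY}g^*$ has condition number at most $2K$. Its distance from its image under $T$ is at most $3\zeta$. As $\tr\sum P_a(t)=dm$, we get
\[
(1-\eta/2)\,dI\le\sum_aP_a(t)\le2dI.
\]
In particular $\sum_jw_{jk}(t)\le2d$ for each $k$.

Let $E$ be the projector onto the first $s\le m/2$ coordinates. Consider the eigenvalues $\lambda\in[0,1]$ of all the matrices $EP_a(t)E$. Their sum is at least $(1-\eta/2)ds$. Proposition \ref{robust}, applied to the range of $ge^{tY/2}E$, shows that at most $(1-\eta)ds$ of them exceed $1-\epsilon^2/(2K)$. Hence, with $b=\eta\epsilon^2/(4K)$,
\begin{equation}\label{cut}
\sum_{j\le s<k}w_{jk}(t)=\sum\lambda(1-\lambda)\ge bds\qquad(0\le t\le t_0).
\end{equation}
On the other hand, $-2P_a'=(I-P_a)YP_a+P_aY(I-P_a)$ and $\sum P_a(1)=dI$. Therefore
\[
\int_0^1\sum_{j\le s<k}w_{jk}(t)(y_j-y_k)\,dt=\sum_a\tr E\bigl(P_a(0)-P_a(1)\bigr)\le2\varepsilon ds.
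\]
Let $u=\lfloor bs/4\rfloor$. The terms with $k\le s+u$ contribute at most $bds/2$ to \eqref{cut}. All terms of the integral are nonnegative, so $t_0(y_s-y_{s+u+1})\le4\varepsilon/b$.

Starting from $s=1$, we pass $m/2$ after $C\log m$ such steps. The same argument applies to the last $s$ coordinates. Thus $t_0(y_1-y_m)\le C\varepsilon\log m$. If this is less than $\zeta$, then $t_0=1$, and $y_1-y_m=h(\Sigma,\hS)$.
\end{proof}

\section{The least squares approximations}
This section is deterministic. We assume that the sample has a GE.

\subsection{Walks on a star}
Consider the graph with centre $0$ and leaves $1,\dots,n$, and write $x\sim y$ for adjacency. Let $f$ be a function on the walks $(x_0,\dots,x_j)$ of length $j$. Its \emph{contraction} at position $t$, for $0\le t\le j-2$, is the function
\[
(x_0,\dots,x_{j-2})\longmapsto\sum_{y\sim x_t}f(x_0,\dots,x_t,y,x_t,\dots,x_{j-2}).
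\]
Let $H_j(x,o)$ be the Euclidean space of real functions on the walks of length $j$ from $x$ to $o$ whose contractions all vanish. We call $o$ the \emph{root}. These spaces are the ranges of the Jones--Wenzl projectors in the path representation of the Temperley--Lieb algebra \cite{ghj}, and Lemma \ref{walks} is a form of Wenzl's recursion \cite{wenzl}.

For $x\sim y$, define $s_{xy}:H_j(x,o)\to H_{j-1}(y,o)$ by $(s_{xy}f)(y,\dots)=f(x,y,\dots)$.

\begin{lemma}\label{walks}
There are numbers $\theta_j\in[1/2,n]$, depending only on $j$ and on the degree of $o$, such that
\begin{equation}\label{srel}
\sum_{y\sim x}s_{xy}^*s_{xy}=I,\qquad
\sum_{y\sim x}s_{yx}s_{xy}=0,\qquad
\sum_{x\sim y}s_{xy}s_{xy}^*=\theta_jI.
\end{equation}
The last contraction $\bigoplus_{o'\sim o}H_j(x,o')\to H_{j-1}(x,o)$ has kernel $H_{j+1}(x,o)$, and its adjoint is a positive multiple of an isometry.
\end{lemma}

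\begin{proof}
The first two relations follow from the definitions. The third holds for $j=1$ with $\theta_1=\deg o$. Suppose it holds for $j$. The first contraction
\[
\iota:\bigoplus_{y\sim x}H_j(y,o)\to H_{j-1}(x,o),\qquad(f_y)\mapsto\sum_ys_{yx}f_y,
\]
then satisfies $\iota\iota^*=\theta_jI$. Its kernel is $H_{j+1}(x,o)$, with projector $I-\iota^*\iota/\theta_j$. At length $j+1$, the map $s_{xy}s_{xy}^*$ is the $(y,y)$ block of this projector, namely $I-s_{yx}^*s_{yx}/\theta_j$. Summing over $x\sim y$ gives $\theta_{j+1}=\deg y-1/\theta_j$. By induction, this is at least $2$ when $y$ is the centre and at least $1/2$ when $y$ is a leaf. The last assertion is the statement about $\iota$ with the walks reversed.
\end{proof}

Put $V(0)=\F^m$ and $V(a)=\F^r$ for a leaf $a$, so that $X_a:V(a)\to V(0)$. Define
\[
E_j=E_j(o)=\bigoplus_xV(x)\otimes H_j(x,o),\qquad e_j=\dim E_j.
\]
Call $j$ \emph{central} if the walks of length $j$ ending at $o$ start at $0$. For $j\ge1$, put
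\begin{align*}
D_j&=\sum_aX_a\otimes s_{0a}^*:E_{j-1}\to E_j&&\text{if $j$ is central},\\
D_j&=\sum_aX_a\otimes s_{a0}:E_j\to E_{j-1}&&\text{otherwise}.
\end{align*}
A \emph{chain} is a sequence of vectors $\xi_i\in E_i$, $0\le i\le j$, with $\xi_i=D_i\xi_{i-1}$ for central $i\ge1$ and $\xi_{i-1}=D_i\xi_i$ for the other $i\ge1$. We define a matrix $N_j(o)$ on $E_0=V(o)$ by the least squares problem
\begin{equation}\label{N}
v^*N_j(o)v=\min\{|\xi_j|^2:(\xi_0,\dots,\xi_j)\text{ is a chain with }\xi_0=v\},
\end{equation}
and we put $\Sigma_j=N_j(0)^{-1}$. For instance,
\[
\Sigma_0=I,\qquad\Sigma_1=\sum_aX_aX_a^*,\qquad
\Sigma_2^{-1}=\Bigl(\sum_aQ_{U_a}\Bigr)^{-1}-\frac1nI.
\]
The following identities link these matrices to the likelihood equation.

\begin{proposition}\label{identity}
The matrices $N_j(o)$ are well defined and positive definite. For every even $j\ge2$ there are numbers $c_1,\dots,c_4\ge0$, the same for all leaves $a$, such that
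\begin{align}
\bigl(X_a^*N_j(0)X_a\bigr)^{-1}&=c_1N_{j+1}(a)^{-1}+c_2N_{j-1}(a)^{-1},\label{id1}\\
\Bigl(\sum_aX_aN_{j+1}(a)^{-1}X_a^*\Bigr)^{-1}&=c_3N_{j+2}(0)+c_4N_j(0).\label{id2}
\end{align}
\end{proposition}

We prove this by splitting the spaces $E_j$ with the help of the GE.

\subsection{Successive complements}
Define integers $p_l$, $l\in\mathbb Z$, by $p_0=m$, $p_{-1}=r$ and
\[
p_{l-1}+p_{l+1}=p_l\quad(l\text{ even}),\qquad p_{l-1}+p_{l+1}=np_l\quad(l\text{ odd}).
\]
Then $p_{2t+2}+p_{2t-2}=(n-2)p_{2t}$. Computing $p_2p_{-2}-p_0^2$ and using $(q-q^{-1})^2=n(n-4)$, we find
\begin{equation}\label{AB}
p_{2t}=m(Aq^t+Bq^{-t}),\qquad A+B=1,\qquad AB=\frac{\gamma^{-1}-1}{n-4}.
\end{equation}
So the condition $\gamma<1$ makes $A$ and $B$ positive, and in fact $A,B\ge\delta/n$. Hence
\begin{equation}\label{growth}
\delta n^{-2}q^{|l|/2}\le p_l/m\le q^{|l|/2}\qquad(l\in\mathbb Z).
\end{equation}
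Comparison with \eqref{rec} gives
\begin{equation}\label{dt}
md_t=p_0+p_{-2}+\dots+p_{-2t},\qquad md_t'=p_0+p_2+\dots+p_{2t}.
\end{equation}
Since $n/2\le q\le n$, it follows that
\begin{equation}\label{dgrowth}
d_t,d_t'\ge\max\{1+\delta,\ \delta q^{t-1}/2\}\qquad(t\ge1).
\end{equation}

Give $V(0)$ the inner product $v^*\hS^{-1}w$, and give $V(a)$ the inner product that makes $X_a$ an isometry. We call these inner products \emph{balanced}, as opposed to the standard ones, and write $\dagger$ for the corresponding adjoints. Equation \eqref{like} says that $\sum X_aX_a^\dagger=dI$. The next lemma iterates two known operations on such families \cite{krs,cfmwz}.

\begin{lemma}\label{tower}
There are Hilbert spaces $V_l(x)$ of dimension $p_l$, where $l$ is even for $x=0$ and odd for a leaf, and maps $\Theta_l^\pm(y,x):V_l(x)\to V_{l\pm1}(y)$ for $x\sim y$, with the following properties.
\begin{enumerate}
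\item For each $y$, the maps $\Theta_l^\pm(y,x)$ are the blocks of a unitary map from $\bigoplus_{x\sim y}V_l(x)$ onto $V_{l-1}(y)\oplus V_{l+1}(y)$.
\item $\Theta_l^\pm(y,x)=b_l^\pm\,\Theta_{l\pm1}^\mp(x,y)^\dagger$, where $b_l^\pm>0$ does not depend on the edge.
\item $V_0(0)=V(0)$, $V_{-1}(a)=V(a)$, $\Theta_0^-(a,0)=X_a^\dagger$ and $\Theta_{-1}^+(0,a)=d^{-1/2}X_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a family of isometries $u_a:W_a\to W$ tight if $\sum u_au_a^\dagger=\lambda I$. It gives two further tight families. One consists of the inclusions of the spaces $(u_aW_a)^\perp$ in $W$. For the other, suppose $\lambda>1$, and let $W'$ be the kernel of $(w_a)\mapsto\sum u_aw_a$. The projector of $\bigoplus W_a$ onto $W'$ has diagonal blocks $(1-1/\lambda)I$. So its restrictions to the $W_a$, divided by $(1-1/\lambda)^{1/2}$, form a tight family in $W'$.

Start from $(X_a)$ and apply the two operations alternately, in both directions. The dimensions obtained are the $p_l$. They are positive, so the process never stops. For each pair of consecutive indices we get a tight family $(u_a)$. We take $\lambda^{-1/2}u_a$ as the map $\Theta$ from the leaf to the centre, and $u_a^\dagger$ as the map back. The three properties hold by construction.
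\end{proof}

\begin{lemma}\label{split}
For the balanced inner product, $E_j(o)$ is an orthogonal sum of copies of the spaces $V_l(o)$, where
\[
l=-j,-j+2,\dots,j\quad\text{if $j$ is central},\qquad
l=-j-1,-j+1,\dots,j-1\quad\text{otherwise}.
\]
The map $D_j$ multiplies each summand common to $E_{j-1}$ and $E_j$ by a nonzero number, which is the same for all leaves $o$. If $j$ is not central, $D_j$ kills $V_{-j-1}(o)$.
\end{lemma}

\begin{proof}
Put $l_0=0$ if $j$ is central and $l_0=-1$ otherwise. Let $f$ be a function on the walks of length $j$ ending at $o$, with $f(x_0,\dots,x_j)\in V(x_0)$. A \emph{height path} is a sequence $(l_0,\dots,l_j)$ with steps $\sigma_t=l_t-l_{t-1}=\pm1$. Define
\[
\tilde f(l_0,\dots,l_j)=\sum_{x_0,\dots,x_{j-1}}
\Theta_{l_{j-1}}^{\sigma_j}(x_j,x_{j-1})\cdots\Theta_{l_0}^{\sigma_1}(x_1,x_0)\,f(x_0,\dots,x_j)\in V_{l_j}(o).
\]
By Lemma \ref{tower}(1), $f\mapsto\tilde f$ is a product of $j$ unitary maps. By (1) and (2), the sum $\sum_{y\sim x}\Theta_{l+\sigma}^{\sigma'}(x,y)\Theta_l^\sigma(y,x)$ equals $b_l^\sigma I$ if $\sigma'=-\sigma$, and vanishes otherwise. Apply this to the adjoint of a contraction, which inserts a detour $x,y,x$ into the walk. It shows that a contraction corresponds to the map
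\begin{equation}\label{flip}
\tilde f\longmapsto b_l^+\tilde f(\dots,l,l+1,l,\dots)+b_l^-\tilde f(\dots,l,l-1,l,\dots).
\end{equation}

Choose nonzero reals $w_l$ with $b_l^+w_{l+1}+b_l^-w_{l-1}=0$. Any two height paths with the same ends are joined by exchanges of a peak and a valley. Hence $f\in E_j(o)$ if and only if
\[
\tilde f(l_0,\dots,l_j)=w_{l_0}\cdots w_{l_j}\,v_{l_j}
\]
for some vectors $v_l\in V_l(o)$. This is the required decomposition. We rescale each $v_l$ to make it isometric.

By Lemma \ref{tower}(3), if $j$ is not central, the transform of $D_jf$ is $d^{1/2}\tilde f(-1,\cdot)$. If $j$ is central, the transform of $D_j^\dagger f$ is $\tilde f(0,\cdot)$. This gives the statements about $D_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{identity}]
Put $k=0$ if $o=0$ and $k=-1$ otherwise, so that $E_0=V_k(o)$. By Lemma \ref{split}, the endpoints $\xi_j$ of the chains starting at $v$ form the set $\tau v+\bigoplus_{l<k}V_l(o)$. The number $\tau\ne0$ depends only on $j$ and $k$. Thus $N_j(o)=\tau^2M_j(o)$, where $v^*M_j(o)v$ is the squared \emph{standard} distance in $E_j(o)$ from $v\in V_k(o)$ to $\bigoplus_{l<k}V_l(o)$. This form is positive definite, and it suffices to prove the identities for $M$.

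Let $i$ be central for the neighbours of $o$, with $i\ge2$. Regard $F=\bigoplus_{o'\sim o}E_i(o')$ as a space of $\F^m$-valued functions on walks of length $i+1$ ending at $o$. Grade it by the final height $l_{i+1}$ of the transform. By Lemma \ref{tower}(1), each summand $\bigoplus_{o'}V_l(o')$ splits into a copy of $V_{l-1}(o)$ of degree $l-1$ and a copy of $V_{l+1}(o)$ of degree $l+1$. So the part of degree $k$ is $V_k(o)\otimes\R^2$, where $\R^2$ has an orthonormal basis $f_+,f_-$ corresponding to $l=k\pm1$.

By Lemma \ref{walks}, the projector onto $E_{i+1}(o)$ and a multiple of the last contraction give an isomorphism $F\to E_{i+1}(o)\oplus E_{i-1}(o)$. It is the tensor product of the identity of $\F^m$ with an orthogonal map. So it is an isometry for both the standard and the balanced inner product. By \eqref{flip} it preserves degrees, and in degree $k$ it acts only on the factor $\R^2$. The squared standard distance from a vector of degree $k$ to the part of $F$ of degree less than $k$ is therefore given by the matrix
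\begin{equation}\label{two}
M_{i+1}(o)\otimes uu^*+M_{i-1}(o)\otimes u'u'^*.
\end{equation}
Here $u,u'$ is another orthonormal basis of $\R^2$, the same for all leaves $o$.

First take $o=a$ and $i=j$, so that $F=E_j(0)$. The vector $X_av\in V_0(0)$ is $v\otimes f_+$. The space $\bigoplus_{l<0}V_l(0)$ consists of $V_{-1}(a)\otimes f_-$ and of all degrees less than $-1$. So $X_a^*M_j(0)X_a$ is obtained from \eqref{two} by minimizing over the $f_-$ component. Its inverse is the $(f_+,f_+)$ block of the inverse of \eqref{two}. This gives \eqref{id1}.

Now take $o=0$ and $i=j+1$. A vector $(v_a)\in\bigoplus V_{-1}(a)$ has component $v\otimes f_-$ in degree $0$, where $v=d^{-1/2}\sum X_av_a$. Its other component has degree $-2$. Together with $\bigoplus_a\bigoplus_{l<-1}V_l(a)$, such components fill up all negative degrees. Thus the minimum of $\sum v_a^*M_{j+1}(a)v_a$ for given $v$ is the value of \eqref{two} at $v\otimes f_-$. That minimum equals $d\,v^*(\sum X_aM_{j+1}(a)^{-1}X_a^*)^{-1}v$, which gives \eqref{id2}.
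\end{proof}

\section{The Wishart factorization}
All the maps $D_j$ are built from the same matrices $X_a$. We show that they nevertheless behave like independent Gaussian matrices. For a single such map, this effect appears in the work of Haagerup and Thorbj{\o}rnsen \cite{ht}. We use basic free probability \cite{ns}, and the Marchenko--Pastur and Bai--Yin theorems on the spectrum and the edges of a Wishart matrix \cite{bs}.

Let $M=A_0+\sum g_iA_i$, where the $g_i$ are independent real standard normal variables. The \emph{free model} of $M$ is $M^\fr=A_0\otimes1+\sum A_i\otimes s_i$, where $(s_i)$ is a free semicircular family in an algebra with a faithful trace. Suppose that the $A_i$ are self-adjoint of size $p$. Let $\sigma^2=\|\sum_{i\ge1}A_i^2\|$, and let $v^2$ be the norm of the covariance matrix of the entries of $M$. Bandeira, Boedihardjo and van Handel \cite[Theorem 2.1]{bbvh} proved that, with probability at least $1-e^{-u^2}$, every eigenvalue of $M$ is within
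\begin{equation}\label{bbvh}
C\bigl(\sqrt{v\sigma}\,(\log p)^{3/4}+vu\bigr)
\end{equation}
of the spectrum of $M^\fr$, with $C$ universal.

Fix a root and omit it from the notation. Write the constraints in \eqref{N} as $\cC\xi=(v,0,\dots,0)$, and let $\Pi$ be the projector onto the coordinate $\xi_j$. Lagrange multipliers give
\begin{equation}\label{kkt}
N_j=-Z^*\cK_j^{-1}Z,\qquad\cK_j=\begin{pmatrix}\Pi&\cC^*\\ \cC&0\end{pmatrix},
\end{equation}
where $Z$ embeds $E_0$ as the first constraint coordinate. The matrix $\cK_j$ is affine in the $X_a$ and their adjoints. We define $N_j^\fr$ by using $\cK_j^\fr$ in \eqref{kkt}.

Let $k\in\{0,-1\}$ be as before. For $j\ge1$, let $\nu_j$ be the total dimension of the summands $V_l(o)$ of $E_j$ with $l\ge k$ if $j$ is central, and with $l\le k$ otherwise. Put
\[
h_j=4\artanh\sqrt{e_0/\nu_j}.
\]
By \eqref{growth}, $e_0/\nu_j\le Cn^2q^{-j/2}$. For the root $0$, \eqref{dt} gives $\nu_{2t-1}=md_t$ and $\nu_{2t}=md_t'$.

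\begin{lemma}\label{free}
The operators $\cK_j^\fr$ and $N_j^\fr$ and their inverses have norm at most $n^{C(j+1)}$, and $h(N_{j-1}^\fr,N_j^\fr)\le h_j$. For the root $0$, the spectral law of $(N_{2t}^\fr)^{-1}$, rescaled to mean $1$, is the law $\mu^{(t)}$ of \eqref{mut}.
\end{lemma}

\begin{proof}
In a product of the maps $D_i$ and their adjoints, two adjacent factors have the form $D_i^*D_j$ or $D_iD_j^*$ with $|i-j|\le1$. We have $\Ex X_a^*X_b=\delta_{ab}I$ and $\Ex X_aX_b^*=\delta_{ab}\alpha I$. By \eqref{srel}, the expectation of such a pair vanishes when $i\ne j$, while
\[
(\Ex D_j^*D_j,\ \Ex D_jD_j^*)=
\begin{cases}(\theta_jI,\ \alpha I)&\text{if $j$ is central},\\ (I,\ \alpha\theta_jI)&\text{otherwise.}\end{cases}
\]
Moments of the free model are sums over noncrossing pairings, and each term is evaluated by removing adjacent pairs. The moments therefore depend only on these scalars. By Wick's formula, they equal the limits, as $L\to\infty$, of the corresponding normalized moments of \emph{independent} matrices $\tilde D_j$. These have i.i.d.\ complex normal entries, act between spaces of dimensions $Le_{j-1}$ and $Le_j$, and are scaled to have the same two expectations.

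In particular, $(D_j^\fr)^*D_j^\fr$ for central $j$, and $D_j^\fr(D_j^\fr)^*$ for the other $j$, has a dilated Marchenko--Pastur law of ratio $e_{j-1}/e_j$. By Lemma \ref{split} and \eqref{growth}, $e_j/e_{j-1}\ge1+c/n^2$. As the trace is faithful, these operators have spectrum in $[n^{-C},n^C]$. Solving the constraints from left to right gives a right inverse of $\cC^\fr$ of norm at most $n^{C(j+1)}$. Solving them from right to left gives $|\xi|\le n^{C(j+1)}|\xi_j|$ for every chain. The norm bounds follow.

By the Bai--Yin theorem, the same bounds hold for the independent model with probability tending to $1$. Let $\tilde N_j$ be the matrices \eqref{N} of that model. Approximating the inverse in \eqref{kkt} by polynomials, we see that their joint moments converge to those of the $N_j^\fr$.

It remains to compute $\tilde N_j$. Let $\cA_j$ be the space of endpoints of all chains, and $\cB_j$ the space of endpoints of chains starting at $0$. Then $\tilde N_j$ is the quotient form on $\cA_j/\cB_j$. The shortest endpoint of a chain starting at $v$ is $O_j\tilde N_j^{1/2}v$, where $O_j$ is an isometry onto $\cA_j\ominus\cB_j$.

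If $j$ is central, this endpoint is the projection of $\tilde D_jO_{j-1}\tilde N_{j-1}^{1/2}v$ orthogonally to $\tilde D_j\cB_{j-1}$. Given the earlier matrices, $\tilde D_jO_{j-1}$ is Gaussian and independent of $\tilde D_j\cB_{j-1}$. Hence
\[
\tilde N_j=\tilde N_{j-1}^{1/2}W_j\tilde N_{j-1}^{1/2}.
\]
Here $W_j$ is a Wishart matrix with scalar covariance, independent of the earlier matrices. It has size $Le_0$ and $Le_j-\dim\cB_{j-1}=L\nu_j$ degrees of freedom.

If $j$ is not central, we pass to duals. The matrix $\tilde N_j^{-1}$ is the quotient form on $\cB_j^\perp/\cA_j^\perp$, and these two spaces are the images of $\cB_{j-1}^\perp$ and $\cA_{j-1}^\perp$ under $\tilde D_j^*$. So the same formula holds for $\tilde N^{-1}$ in place of $\tilde N$, with $Le_j-\dim\cA_{j-1}^\perp=L\nu_j$ degrees of freedom.

In both cases $\log\kappa(W_j)\to h_j$. The resulting operator inequalities between $\tilde N_{j-1}$ and $\tilde N_j$ pass to the free model, because its trace is faithful. Finally, $W_j$ is unitarily invariant and independent of $\tilde N_{j-1}$, so the two are asymptotically free. This gives \eqref{mut}.
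\end{proof}

\begin{proposition}\label{close}
Let $m\to\infty$ with $n\le\log^6m$, and fix $j\ge1$. With probability tending to $1$, every eigenvalue of $\Sigma_j$ is within a factor $1+o(1)$ of the spectrum of $N_j^\fr(0)^{-1}$, and
\[
h(\hS,\Sigma_j)\le\sum_{i>j}h_i+o(1),
\]
where the $h_i$ are those of the root $0$.
\end{proposition}

\begin{proof}
Call a quantity \emph{moderate} if it is at most $\log^Cm$ for large $m$. Let $J$ be the least even integer with $q^{J/2}\ge\log^{20}m$. Since $q\le n\le q^2$, the number $n^J$ is moderate. So are the dimensions of the spaces $H_i(x,o)$ and the norm bounds of Lemma \ref{free}, for lengths up to $J+2$.

For a root $o$, indices $0\le i<i'\le J+2$ and a number $t\ge0$, put
\[
\cM_t=\begin{pmatrix}0&Z^*&\sqrt t\,Z^*\\ Z&\cK_{i'}&0\\ \sqrt t\,Z&0&-\cK_i\end{pmatrix}.
\]
By \eqref{kkt}, its Schur complement on the first block is $N_{i'}-tN_i$. Each entry of $\cM_t$ involves at most one entry of the $X_a$. Each entry of the $X_a$ occurs a moderate number of times, with coefficients bounded by $1$. Hence $p/m$, $\sigma$ and $v\sqrt m$ in \eqref{bbvh} are moderate.

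Take $u=\log m$ and a union bound over $o$, $i$, $i'$ and a grid of mesh $1/m$ for $\sqrt t\in[0,m]$. With probability tending to $1$, the eigenvalues of all the $\cK_i$, and of all the $\cM_t$ with $t\le m^2$, are within $m^{-1/5}$ of the spectra of their free models.

On this event the $\cK_i^{-1}$, and hence the $N_i$, have moderate norm. So do the $N_i^{-1}$, by the case $t=0$. Let $t$ be an eigenvalue of $N_i^{-1}N_{i'}$. Then $t$ and $1/t$ are moderate, and $\cM_t$ is singular. If $N_{i'}^\fr-tN_i^\fr$ had an inverse of norm at most $m^{1/6}$, block inversion would give $\|(\cM_t^\fr)^{-1}\|=o(m^{1/5})$, which is impossible. We conclude that
\begin{equation}\label{transfer}
\text{$t$ is within a factor $1\pm m^{-1/8}$ of the spectrum of $(N_i^\fr)^{-1}N_{i'}^\fr$.}
\end{equation}
The case $i=0$ is the first assertion.

By Lemma \ref{free} and \eqref{transfer}, $h(\Sigma_J,\Sigma_j)\le\sum_{i>j}h_i+o(1)$. Likewise $\log\kappa(\Sigma_J)\le\sum_{i\ge1}h_i+o(1)\le C$, by \eqref{dgrowth}.

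For $i\ge J$ and every root, $h_i\le C\log^{-4}m$. The free spectra in \eqref{transfer} are the same for all leaves. So the eigenvalues of all the matrices $N_{J-1}(a)^{-1}N_{J+1}(a)$ lie in one interval, whose endpoints have ratio $1+O(\log^{-4}m)$. By \eqref{id1}, $T(\Sigma_J)$ is at distance $O(\log^{-4}m)$ from $\sum_aX_aN_{J+1}(a)^{-1}X_a^*$. By \eqref{id2}, this sum is at distance at most $h(N_J(0),N_{J+2}(0))$ from $\Sigma_J$. Therefore
\[
h(\Sigma_J,T(\Sigma_J))=O(\log^{-4}m).
\]
Propositions \ref{robust} and \ref{perturb} now give $h(\hS,\Sigma_J)=O(\log^{-3}m)$.
\end{proof}

\section{The limiting law and its edges}

\begin{proof}[Proof of Theorem \ref{main}]
We first describe $\mu^{(t)}$. Let $\Phi^{(t)}$ and $\Lambda^{(t)}$ be given by \eqref{Phi} with the product cut off after $t$ factors. The $S$-transforms of $\pi_c$ and $\check\pi_c$ are $1/(1+cz)$ and $1-cz/(1-c)$, and $S$-transforms multiply under $\boxtimes$ \cite[Lecture 18]{ns}. So the moment series $\psi(w)=\sum_{k\ge1}w^k\int x^kd\mu^{(t)}$ solves $\psi=w\,\Phi^{(t)}(\psi)$. By Lagrange inversion, the $k$th moment is $k^{-1}[z^{k-1}](\Phi^{(t)})^k$.

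The function $\Phi^{(t)}$ has nonnegative Taylor coefficients and its first pole is at $d_1'-1$. So the exponential growth rate of the moments is $\min\Phi^{(t)}(z)/z$ \cite[Proposition IV.5]{fs}. Hence the upper edge of $\mu^{(t)}$ is $\Lambda^{(t)}(\alpha)$.

Up to scale, inversion exchanges $\pi_c$ and $\check\pi_c$, and hence exchanges $\alpha$ and $1-\alpha$ in \eqref{mut}. Means multiply under $\boxtimes$. So the lower edge is $1/(\rho_t\Lambda^{(t)}(1-\alpha))$, where
\[
\rho_t=\int x^{-1}d\mu^{(t)}=\prod_{s=1}^t\frac{d_s}{d_s-1}\cdot\frac{d_s'}{d_s'-1}.
\]
From \eqref{AB} and \eqref{dt},
\begin{equation}\label{closed}
d_s=\frac{q-q^{-s}}{q-1}(A+Bq^s),\qquad d_s-1=\frac{1-q^{-s}}{q-1}(A+Bq^{s+1}).
\end{equation}
The same formulas hold for $d_s'$ with $A$ and $B$ exchanged. The product of the ratios $d_s/(d_s-1)$ telescopes, and converges to $d_1/((q-q^{-1})B)$. Therefore
\[
\lim_{t\to\infty}\rho_t=\frac{n^2\alpha(1-\alpha)}{n(n-4)AB}=\frac1{1-\gamma}.
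\]

Now fix $t$ and let $m\to\infty$. The maps $D_1,\dots,D_{2t}$ consist of a bounded number of blocks, each a fixed multiple of some $X_a$. By Wick's formula, their joint normalized moments differ from those of the free model by $o(1)$ in probability. By \eqref{bbvh} and Lemma \ref{free}, $\cK_{2t}$ and its inverse are bounded with probability tending to $1$. Let $R_t$ be the multiple of $\Sigma_{2t}$ with trace $m$. Polynomial approximation in \eqref{kkt} shows that its eigenvalue distribution converges to $\mu^{(t)}$. By the first assertion of Proposition \ref{close}, its extreme eigenvalues converge to the edges of $\mu^{(t)}$. We have used here that the moments and edges found above are continuous in $\alpha$.

Let $\varepsilon_t=2\sum_{i>2t}h_i$, evaluated at the limiting $\alpha$. By Proposition \ref{close},
\[
e^{-\varepsilon_t}R_t\le R\le e^{\varepsilon_t}R_t
\]
with probability tending to $1$, and the same inequalities hold for the ordered eigenvalues. As $t\to\infty$ we have $\varepsilon_t\to0$, and $\Phi^{(t)}/\Phi_\alpha\to1$ uniformly on $|z|<d_1'-1$. So the moments and the edges of $\mu^{(t)}$ converge to the values in the theorem. This proves both parts.
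\end{proof}

\begin{proof}[Proof of Corollary \ref{critical}]
The first statement is part of Theorem \ref{main}. For the second, we may assume $\alpha<1/2$ by symmetry. Then $A>B$, so \eqref{AB} gives $A\to1$ and $B\sim(1-\gamma)/(n-4)$. Put $\ell=\log(1/B)/\log q$. By \eqref{closed},
\[
\sum_{t\ge1}\frac1{d_t}\sim\frac{q-1}q\,\ell,\qquad\sum_{t\ge1}\frac1{d_t-1}\sim(q-1)\ell,
\]
while the corresponding sums for $d_t'$ stay bounded. All the terms of these four sums are bounded.

Hence $\log\Phi_\alpha(z)=Vz(1+O(z))$ uniformly for small $z>0$, where $V=\Phi_\alpha'(0)\sim\ell(q-1)/q$. As $\Phi_\alpha$ is increasing and $V\to\infty$, it follows that $\Lambda(\alpha)\sim\min_ze^{Vz}/z=eV$. (This is the growth law found by Kargin \cite{kargin} for identically distributed free factors.) In the same way, $\Lambda(1-\alpha)\sim e(q-1)\ell$. It remains to note that $(q-1)^2/q=n-4$.
\end{proof}

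\begin{proof}[Proof of Theorem \ref{many}]
We have $\gamma\alpha\le2/n$, so $1/d=\gamma(1-\alpha)\to\gamma_0$. The statements on eigenvalues thus hold for the normalized Wishart matrix $\Sigma_1=\sum X_aX_a^*$. It suffices to show that $h(\hS,\Sigma_1)\to0$. Passing to subsequences, we distinguish three cases.

If $n\le\log^6m$, apply Proposition \ref{close} with $j=1$. The sum $\sum_{i>1}h_i$ tends to $0$, by \eqref{dgrowth} and because $d_1'\ge n/2$.

Suppose next that $\gamma\le\log^{-3}m$. For a unit vector $v$, the quantity $(\sum|Q_{U_a}v|^2)^{1/2}$ has second moment $d$. It is distributed as a $1$-Lipschitz function of $n$ independent uniform points of the unit sphere. Concentration on products of spheres, with a $1/4$-net of vectors $v$, gives $\|d^{-1}\sum Q_{U_a}-I\|\le C/\sqrt d$ with probability tending to $1$. So $h(I,T(I))=o(1/\log m)$. Propositions \ref{robust} and \ref{perturb} give $h(\hS,I)\to0$, and $h(\Sigma_1,I)\to0$ as well.

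In the remaining case, $\alpha\le2\log^{-3}m$ and $n\le2m\log^3m$. The matrices $X_a^*\Sigma_1^{-1}X_a$ are the diagonal blocks of a uniformly distributed projector $P$ of rank $m$ in $\F^{nr}$. For a unit vector $v$ and $0<u<1$, the beta variable $v^*Pv$ satisfies $|d\,v^*Pv-1|\le u$ except with probability $2e^{-cmu^2}$. Nets in the $n$ blocks give
\[
\max_a\|d\,X_a^*\Sigma_1^{-1}X_a-I\|\le C\sqrt{(r+\log n)/m}=o(1/\log m)
\]
with probability tending to $1$. Thus $h(\Sigma_1,T(\Sigma_1))=o(1/\log m)$. Since $\kappa(\Sigma_1)$ is bounded with probability tending to $1$, Propositions \ref{robust} and \ref{perturb} complete the proof.
\end{proof}

\end{document}
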